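\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\vskip.25cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{A barrier proof of boundedness in a radial nutrient taxis system,\\
up to and including the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study radial solutions of
\[
  \left\{\begin{array}{l}
  u_t=\na\cdot\big(D(u)\na u\big)-\na\cdot(u\na v),\\[1mm]
  0=\Delta v-uv
  \end{array}\right.
\]
in a ball in $\R^n$, $n\ge1$, with zero flux for $u$ and a constant positive value of $v$
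on the boundary. Winkler proved global existence, uniqueness and boundedness when
$D(\xi)\ge k_D(\xi+1)^{-\alpha}$ with $\alpha<1$. We give a shorter proof, in which one
stationary barrier for the mass near the boundary replaces the $L^p$ estimates, the
interpolation inequalities and the subsequent Moser iteration. It yields an explicit bound
for $u$, and of the behavior of $D$ at infinity it uses only that $\int_0^\infty D=\infty$.
It therefore also covers the critical case $\alpha=1$.\\[5pt]
{\bf Key words:} chemotaxis; boundedness; maximum principle; critical exponent\\
{\bf MSC 2020:} 35B45, 35B50, 35K59, 92C17
\end{abstract}

\section{Introduction}

Populations that move toward a nutrient while consuming it, such as aerobic bacteria
(\cite{tuval}), are commonly described by systems of the type
\begin{equation}\label{gen}
  \left\{\begin{array}{l}
  u_t=\na\cdot\big(D(u)\na u\big)-\na\cdot(u\na v),\\[1mm]
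  \tau v_t=\Delta v-uv.
  \end{array}\right.
\end{equation}
For $D\equiv1$, $\tau=1$ and homogeneous Neumann conditions, large data give rise to global
classical solutions in two dimensions and to global weak solutions in three (\cite{taowin}).
A recent preprint asserts classical solvability in every dimension (\cite{swy}).
Radial solutions with a prescribed signal concentration on the boundary were studied in
\cite{lanwin}, and for a repulsive relative of (\ref{gen}) under this boundary condition,
blow-up is known to occur when $D$ decays at large densities (\cite{wangwin}).

This note concerns the attractive parabolic-elliptic problem
\begin{equation}\label{0}
  \left\{\begin{array}{ll}
  u_t=\na\cdot\big(D(u)\na u\big)-\na\cdot(u\na v),\qquad & x\in\Om,\ t>0,\\[1mm]
  0=\Delta v-uv, & x\in\Om,\ t>0,\\[1mm]
  \big(D(u)\na u-u\na v\big)\cdot\nu=0,\quad v=M,\qquad & x\in\pO,\ t>0,\\[1mm]
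  u(x,0)=u_0(x), & x\in\Om,
  \end{array}\right.
\end{equation}
where $\Om=B_R(0)\subset\R^n$ and $M>0$. Winkler (\cite[Theorem 1.1]{win}) showed that if
\begin{equation}\label{power}
  D\in C^3([0,\infty))
  \qquad\mbox{and}\qquad
  D(\xi)\ge k_D(\xi+1)^{-\alpha}\quad\mbox{for all }\xi\ge0
\end{equation}
with $k_D>0$ and $\alpha<1$, then every nonnegative radial $u_0\in W^{1,q}(\Om)$,
$q>\max\{2,n\}$, generates a unique global classical solution, and this solution is bounded.
In the other direction, an earlier result quoted in \cite[Section 1]{win} provides radial
data without a global solution whenever $D\in C^3([0,\infty))$ satisfies
$0<D(\xi)\le K_D(\xi+1)^{-\alpha}$ with $\alpha>1$.

The proof in \cite{win} first develops a local theory with an extensibility criterion.
It then bounds $u$ in every $L^p(\Om)$ with finite $p$, using Gagliardo--Nirenberg
inequalities in one and in $n$ dimensions, and reaches $L^\infty(\Om)$ by a Moser iteration.

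\medskip\noindent
{\bf Boundedness by comparison. Main results.}\quad
We shall obtain the $L^\infty$ bound directly. Since $\Delta v\ge0$, the maximum principle
reduces the task to bounding $u$ on $\pO$. The boundary value of $u$ is essentially the slope
at $r=R$ of the mass contained in the shell $\{r<|x|<R\}$, and this slope can be controlled by
a time-independent barrier. The outcome is the following.

\begin{theo}\label{main}
  Let $n\ge1$, $R>0$, $\Om=B_R(0)\subset\R^n$ and $M>0$, and suppose that
  \begin{equation}\label{Dreg}
    D\in C^2([0,\infty))\quad\mbox{is positive on }[0,\infty)
  \end{equation}
  and satisfies
  \begin{equation}\label{Dint}
    \int_0^\infty D(\xi)\,d\xi=\infty.
  \end{equation}
  Let $q>\max\{2,n\}$, and let $u_0\in W^{1,q}(\Om)$ be nonnegative and radial.
  Then {\rm(\ref{0})} has a global classical solution $(u,v)$ with nonnegative radial
  components
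  \[
    u\in C^0([0,\infty);W^{1,q}(\Om))\cap C^{2,1}(\bom\times(0,\infty))
    \qquad\mbox{and}\qquad
    v\in C^{2,0}(\bom\times(0,\infty)).
  \]
  It is the only nonnegative classical solution, radial or not, for which
  $u\in C^0(\bom\times[0,\infty))\cap C^{2,1}(\bom\times(0,\infty))$ and
  $v\in C^{2,0}(\bom\times(0,\infty))$. Moreover,
  \begin{equation}\label{bound}
    \|u(\cdot,t)\|_{L^\infty(\Om)}\le L\qquad\mbox{for all }t>0,
  \end{equation}
  where $L>\ell:=2^n\|u_0\|_{L^\infty(\Om)}+1$ is defined by
  \begin{equation}\label{L}
    \int_\ell^L D(\xi)\,d\xi=\frac{M\ell^2R^2}{4}.
  \end{equation}
\end{theo}

This contains \cite[Theorem 1.1]{win}. Indeed, (\ref{power}) implies (\ref{Dreg}) and
(\ref{Dint}) for every $\alpha\le1$, and our uniqueness class includes the one in \cite{win}
because $W^{1,p}(\Om)\hookrightarrow C^0(\bom)$ for all $p>n$. The case $\alpha=1$ is not
treated in \cite{win}.

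The ingredients have the following origins. From \cite{win} we take the observations that
$\Delta v$ has a favorable sign, that the mass controls $v_r$ at the boundary, and that the
remaining difficulty is one-dimensional. Schauder's fixed point theorem and the estimate
(\ref{vdiff}) are used there as well. Comparison arguments for accumulated mass in chemotaxis
go back to \cite{JL} (see \cite{cw} for nonlinear diffusion), and our barrier is of the kind
used in classical boundary gradient estimates (\cite[Chapter 14]{GT}). Uniqueness is proved by
the $H^{-1}$ method, familiar from \cite{brezis} and, for aggregation equations, from
\cite{BS}. For a one-dimensional system with signal production, global existence in the
critical case $D(\xi)=(\xi+1)^{-1}$ was obtained in \cite{CL} by a different method.
No result of \cite{win} is used below. Apart from textbook tools, we quote only the linear
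parabolic theory stated in Lemma \ref{lin}.

\section{Local existence and uniqueness}

From now on, $n$, $R$, $M$, $q$ and $u_0$ are as in Theorem \ref{main}, and $D$ satisfies
(\ref{Dreg}). We write $\|\cdot\|_p$ for the norm in $L^p(\Om)$, and we regard radial
functions also as functions of $r=|x|$. For $T\in(0,\infty)$, a {\em solution on $[0,T]$} is
a pair of nonnegative functions
\[
  u\in C^0(\bom\times[0,T])\cap C^{2,1}(\bom\times(0,T])
  \qquad\mbox{and}\qquad v\in C^{2,0}(\bom\times(0,T])
\]
which satisfy (\ref{0}) pointwise for $t\le T$. Integration of the first equation and the
maximum principle for the second show that
\begin{equation}\label{mass}
  \io u(\cdot,t)=\io u_0\qquad\mbox{and}\qquad 0\le v(\cdot,t)\le M
  \qquad\mbox{for all }t\in(0,T].
\end{equation}
If the solution is radial, then $(r^{n-1}v_r)_r=r^{n-1}uv$, and hence
\begin{equation}\label{vr}
  0\le v_r(r,t)\le Mr^{1-n}\int_0^r\rho^{n-1}u(\rho,t)\,d\rho
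  \qquad\mbox{for all $r\in(0,R]$ and $t\in(0,T]$}.
\end{equation}

We begin with uniqueness. When differences are measured in $H^{-1}$, no bound for $\na u$ is
needed.

\begin{lem}\label{uniq}
  If $(u,v)$ is a radial solution on $[0,T]$, then every solution $(\wt u,\wt v)$ on $[0,T]$
  coincides with it.
\end{lem}
\proof
Let $w:=u-\wt u$ and $h:=v-\wt v$. Then $-\Delta h+\wt uh=-wv$ in $\Om$ and $h=0$ on $\pO$.
Testing by $h$ and using (\ref{mass}) and Poincar\'e's inequality, we find $c_1>0$ such that
\begin{equation}\label{vdiff}
  \|\na h\|_2\le c_1\|w\|_2\qquad\mbox{on }(0,T].
\end{equation}
Since $\io w=0$, for each $t$ there is a unique $\phi(\cdot,t)\in W^{1,2}(\Om)$ of mean zero
with $\io\na\phi\cdot\na\psi=\io w\psi$ for all $\psi\in W^{1,2}(\Om)$. As $\phi$ depends
linearly and continuously on $w\in L^2(\Om)$, the function $y:=\|\na\phi\|_2^2$ belongs to
$C^0([0,T])\cap C^1((0,T])$, and $y(0)=0$. With $A(\xi):=\int_0^\xi D$, an integration by
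parts gives
\[
  \frac12y'=\io w_t\phi
  =-\io\big(A(u)-A(\wt u)\big)w+\io\big(w\na v+\wt u\na h\big)\cdot\na\phi.
\]
Here $u$ and $\wt u$ are bounded, and so is $\na v$ by (\ref{vr}). In view of (\ref{Dreg})
and (\ref{vdiff}), there are thus $c_2,c_3>0$ such that
\[
  \frac12y'\le-c_2\|w\|_2^2+c_3\|w\|_2\sqrt y\le\frac{c_3^2}{4c_2}\,y
  \qquad\mbox{on }(0,T].
\]
Hence $y\equiv0$, so that $w\equiv0$ and, by (\ref{vdiff}), $h\equiv0$.
\qed

Existence will be deduced from known facts about the linear problem
\begin{equation}\label{lp}
  u_t=\na\cdot(a\na u-ub)\ \mbox{ in }Q:=\Om\times(0,T),\qquad
  (a\na u-ub)\cdot\nu=0\ \mbox{ on }\pO\times(0,T),\qquad u(\cdot,0)=u_0.
\end{equation}
A weak solution of (\ref{lp}) is a function
$u\in C^0([0,T];L^2(\Om))\cap L^2((0,T);W^{1,2}(\Om))$ such that
\begin{equation}\label{weak}
  \int_Q(a\na u-ub)\cdot\na\psi=\int_Qu\psi_t+\io u_0\psi(\cdot,0)
  \qquad\mbox{for all $\psi\in C^1(\overline Q)$ with $\psi(\cdot,T)=0$}.
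\end{equation}
For a compact interval $I$ and $\gamma\in(0,2)\setminus\{1\}$, we denote the parabolic
H\"older space $C^{\gamma,\gamma/2}(\bom\times I)$ by $X^\gamma(I)$.

\begin{lem}\label{lin}
  Let $T>0$ and $\Lambda\ge1$, and let $a\in C^0(\overline Q)$ and
  $b\in C^0(\overline Q;\R^n)$ satisfy $\Lambda^{-1}\le a\le\Lambda$ and $|b|\le\Lambda$.
  \begin{itemize}
  \item[{\rm(i)}]
    Problem {\rm(\ref{lp})} has exactly one weak solution $u$. It is nonnegative, and
    $\|u\|_{X^\theta([0,T])}+\|\na u\|_{L^2(Q)}\le C$, where $\theta\in(0,1)$ and $C>0$
    depend only on $\Lambda$, $T$, $\Om$, $q$ and $u_0$.
  \item[{\rm(ii)}]
    If $a$ and $b$ are H\"older continuous in $\overline Q$, then
    $u\in C^0([0,T];W^{1,q}(\Om))$, and for each $\tau\in(0,T)$ there is $\gamma\in(1,2)$
    such that $u\in X^\gamma([\tau,T])$.
  \item[{\rm(iii)}]
    If $a,b\in X^\gamma([\tau,T])$ for some $\tau\in(0,T)$ and $\gamma\in(1,2)$, then
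    $u\in C^{2,1}(\bom\times(\tau,T])$, and the equation and the boundary condition in
    {\rm(\ref{lp})} hold pointwise for $t\in(\tau,T]$.
  \end{itemize}
\end{lem}
\noindent{\sc Sources.}\quad
Part (i) consists of the energy theory, the weak maximum principle and the
De Giorgi--Nash--Moser estimates for the conormal problem (\cite[Chapter III]{LSU},
\cite[Chapter VI]{lieb_book}); note that $u_0\in C^{1-n/q}(\bom)$.
The first claim in (ii) is the Sobolevskii--Tanabe theorem
(\cite[Theorem II.1.2.1]{amann_book}). It applies because the elliptic operators in
(\ref{lp}) depend H\"older continuously on $t$ and generate analytic semigroups on
$(W^{1,q/(q-1)}(\Om))^*$ with the common domain $W^{1,q}(\Om)$ (\cite[Section 8]{amann}).
The second claim in (ii) is the gradient estimate of \cite{lieb}, and (iii) is Schauder theory
(\cite[Theorem IV.5.3]{LSU}) combined with uniqueness of weak solutions. As usual, these last
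two results are applied to $\chi(t)u$ with a cut-off function $\chi$ vanishing near the
initial time, so that their compatibility conditions hold trivially.

\medskip
In the radial setting the second equation in (\ref{0}) is a linear ODE, and it can be handled
without elliptic regularity theory.

\begin{lem}\label{sig}
  For each nonnegative radial $g\in C^0(\bom)$ there is a unique $v=V[g]\in C^2(\bom)$ with
  $\Delta v=gv$ in $\Om$ and $v=M$ on $\pO$. It is radial and satisfies $0\le v\le M$, and
  for any two such functions $g$ and $\wt g$,
  \begin{equation}\label{V}
    \na V[g](x)=x\int_0^1s^{n-1}\big(gV[g]\big)(sx)\,ds
    \qquad\mbox{and}\qquad
    \big\|V[g]-V[\wt g]\big\|_\infty\le\frac{MR^2}{2n}\|g-\wt g\|_\infty.
  \end{equation}
  If $g$ also depends on $t$ and belongs to $X^\gamma(I)$, then $\na V[g]\in X^\gamma(I)$.
\end{lem}
\proof
Picard iteration yields a solution $\varphi\ge1$ of the linear Volterra equation
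\[
  \varphi(r)=1+\int_0^rs^{1-n}\int_0^s\rho^{n-1}g(\rho)\varphi(\rho)\,d\rho\,ds,
  \qquad r\in[0,R].
\]
It is nondecreasing, and both $\varphi'(r)/r$ and $\varphi''(r)$ tend to $g(0)/n$ as $r\to0$.
Thus $v(x):=M\varphi(|x|)/\varphi(R)$ is a solution in $C^2(\bom)$ which satisfies
$0\le v\le M$ and the identity in (\ref{V}). It is unique by the maximum principle.
Since $h:=V[g]-V[\wt g]$ solves $-\Delta h+gh=(\wt g-g)V[\wt g]$, comparing $\pm h$ with
$\frac{M}{2n}\|g-\wt g\|_\infty(R^2-|x|^2)$ gives the inequality in (\ref{V}).

Now let $g\in X^\gamma(I)$. By the identity in (\ref{V}), it is enough to show that
$v\in X^\gamma(I)$. According to (\ref{V}), $v$ is uniformly Lipschitz in $x$ and
$\frac\gamma2$-H\"older in $t$, which settles the case $\gamma<1$. If $\gamma>1$, that case
gives $\na v\in X^{\gamma-1}(I)$, and so again $v\in X^\gamma(I)$.
\qed

A truncated fixed point problem now produces a solution that exists until it reaches any
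prescribed height. We need neither a small time step nor a continuation procedure.

\begin{lem}\label{loc}
  Let $T>0$ and $N>\|u_0\|_\infty$. Then there are $T_0\in(0,T]$ and a radial solution $(u,v)$
  on $[0,T_0]$ such that $u\in C^0([0,T_0];W^{1,q}(\Om))$ and
  \begin{equation}\label{alt}
    T_0=T\qquad\mbox{or}\qquad\|u(\cdot,T_0)\|_\infty=N.
  \end{equation}
\end{lem}
\proof
Let $S$ be the closed convex set of all $g\in C^0(\overline Q)$ which are radial in $x$ and
satisfy $0\le g\le N$. For $g\in S$ put $a:=D(g)$ and $b:=\na V[g]$. By (\ref{Dreg}) and
(\ref{V}), these coefficients depend continuously on $g$ in the supremum norm, and they meet
the hypotheses of Lemma \ref{lin} with some $\Lambda$ independent of $g$. The weak solution
$u_g$ of (\ref{lp}) is nonnegative, and it is radial by uniqueness. Therefore
\[
  F(g):=\min\{u_g,N\}
\]
maps $S$ into itself, and $F(S)$ is relatively compact by Lemma \ref{lin} (i).
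If $g_j\to g$ in $S$, then by the same lemma every subsequence of $(u_{g_j})$ has a further
subsequence which converges uniformly, with gradients converging weakly in $L^2(Q)$. Passing
to the limit in (\ref{weak}) identifies its limit as $u_g$. Hence $F$ is continuous, and
Schauder's theorem provides $g\in S$ such that $g=\min\{u,N\}$, where $u:=u_g$.

Let $T_0$ be the first time at which $\|u(\cdot,t)\|_\infty=N$, and let $T_0:=T$ if there is no
such time. Then $T_0>0$, (\ref{alt}) holds, and $g=u$ for $t\le T_0$. On $[0,T_0]$, the
function $u$ thus solves (\ref{lp}) with $a=D(u)$ and $b=\na v$, where $v:=V[u]$. By
(\ref{Dreg}) and Lemma \ref{sig}, these coefficients lie in every space $X^\gamma(I)$,
$I\subset[0,T_0]$, which contains $u$. We may therefore apply parts (i), (ii) and (iii) of
Lemma \ref{lin} in turn. They show that $u\in C^0([0,T_0];W^{1,q}(\Om))$, and that for each
$\tau\in(0,T_0)$ we have $u,\na v\in X^\gamma([\tau,T_0])$ with some $\gamma>1$ and
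$u\in C^{2,1}(\bom\times(\tau,T_0])$, with (\ref{0}) satisfied pointwise. So $(u,v)$ is a
solution on $[0,T_0]$.
\qed

\section{Proof of Theorem \ref{main}}

We now assume (\ref{Dint}) as well; its only role is to ensure that the number $L$ in
(\ref{L}) exists. The main step is to bound $u$ on $\pO$. To do so, we compare the mass of
$u$ in outer shells with that of a profile $U$ whose diffusive flux balances a constant
outward drift stronger than $v_r$.

\begin{lem}\label{bdry}
  Every radial solution on $[0,T]$ satisfies $u(R,t)\le L$ for all $t\in[0,T]$.
\end{lem}
\proof
Let $m:=\int_0^R\rho^{n-1}u_0\,d\rho$ and $K:=\frac{M\ell R}2$. The choice of $\ell$ ensures
that $m<\ell(\frac R2)^n$, so that by (\ref{mass}) and (\ref{vr}),
\begin{equation}\label{drift}
  v_r\le M\Big(\frac2R\Big)^{n-1}m<K\qquad\mbox{in }\Big[\frac R2,R\Big]\times(0,T].
\end{equation}
Let $U:[r_0,R]\to[\ell,L]$ be the inverse of the increasing function
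\[
  [\ell,L]\ni\xi\mapsto R-\frac1K\int_\xi^L\frac{D(\sigma)}\sigma\,d\sigma.
\]
Then $U\in C^1([r_0,R])$, and
\begin{equation}\label{U}
  D(U)U'=KU,\qquad U\ge\ell,\qquad U(R)=L.
\end{equation}
Since (\ref{L}) says that $\frac1K\int_\ell^LD=\frac{\ell R}2$, integrating the equation in
(\ref{U}) gives $\int_{r_0}^RU\,d\rho=\frac{\ell R}2$. As $U\ge\ell$, it follows that
\begin{equation}\label{Umass}
  r_0\ge\frac R2
  \qquad\mbox{and hence}\qquad
  \int_{r_0}^R\rho^{n-1}U\,d\rho\ge\ell\Big(\frac R2\Big)^n>m.
\end{equation}
We claim that
\[
  z(r,t):=\int_r^R\rho^{n-1}\big(u(\rho,t)-U(\rho)\big)\,d\rho\le0
  \qquad\mbox{for all }(r,t)\in[r_0,R]\times[0,T].
\]
This is clear for $r=R$. It holds for $t=0$ because $u_0\le\ell\le U$, and for $r=r_0$ by
(\ref{mass}) and (\ref{Umass}). If the claim were false, $z$ would therefore attain its
maximum at a point of $(r_0,R)\times(0,T]$. There $z_r=0$, $z_{rr}\le0$ and $z_t\ge0$, and
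the first two of these relations mean that $u=U$ and $u_r\ge U'$. Integrating the first
equation in (\ref{0}) over the shell and using the no-flux condition, (\ref{U}) and
(\ref{drift}), we would obtain at this point that
\[
  0\le z_t=r^{n-1}\big(uv_r-D(u)u_r\big)
  \le r^{n-1}\big(Uv_r-D(U)U'\big)=r^{n-1}U\,(v_r-K)<0,
\]
which is absurd. So $z\le0$. Dividing by $R-r$ and letting $r\nearrow R$, we conclude that
$u(R,t)\le U(R)=L$.
\qed

Because the signal is consumed, this bound passes from the boundary to the interior.

\begin{lem}\label{inner}
  Every radial solution on $[0,T]$ satisfies $u\le L$ in $\bom\times[0,T]$.
\end{lem}
\proof
Let $\varepsilon>0$. If $u-\varepsilon t$ attained its maximum over $\bom\times[0,T]$ at a
point of $\Om\times(0,T]$, then at this point $\na u=0$, $\Delta u\le0$ and
\[
  \varepsilon\le u_t=D(u)\Delta u-u\Delta v\le-u^2v\le0,
\]
which is impossible. The maximum is thus attained where $t=0$ or $|x|=R$. As $u_0\le L$,
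Lemma \ref{bdry} shows that $u-\varepsilon t\le L$, and we let $\varepsilon\searrow0$.
\qed

Since $L$ does not depend on $T$, we only have to truncate above this level.

\medskip\noindent
{\sc Proof} of Theorem \ref{main}.\quad
Given $T>0$, apply Lemma \ref{loc} with $N:=L+1$. By Lemma \ref{inner} the resulting solution
satisfies $u\le L<N$, so that $T_0=T$ by (\ref{alt}). By Lemma \ref{uniq}, the solutions
obtained for different $T$ agree wherever both are defined. They thus form a global
nonnegative radial solution which has the stated regularity and satisfies (\ref{bound}).
The uniqueness assertion follows from Lemma \ref{uniq} as well.
\qed

\end{document}
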